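# A short proof that the Bott–Taubes collapse map is a map of ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koytcheff showed that the Pontrjagin–Thom maps of the Bott–Taubes bundles over the space of long knots form a map of ring spectra, and deduced a product formula for connected sums. We give a short proof of both theorems. The interior of each bundle is an open subset of a trivial vector bundle. Modulo the boundary, the Pontrjagin–Thom map is therefore an explicit quotient map, and its multiplicativity is a straight-line homotopy. We also compute the cohomology classes in the product formula: they are all constant.

## 1. Statements

### Knots

Fix $n\ge 3$, put $I=[-1,1]$, and write points of $\mathbb R^n=\mathbb R\times\mathbb R^{n-1}$ as $(u,v)$. A *long knot* is a smooth embedding $f:\mathbb R\to\mathbb R^n$ with $f(u)=(u,0)$ for $|u|\ge1$ and $f(I)\subset I\times\mathbb R^{n-1}$.

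A *little interval* is an increasing affine map $\ell:\mathbb R\to\mathbb R$ with $\ell(I)\subset I$. Put $\bar\ell(u,v)=(\ell u,v)$. Let $A(k)$ be the space of $k$-tuples $\boldsymbol\ell=(\ell_1,\dots,\ell_k)$ such that the intervals $\ell_i(I)$ have disjoint interiors and occur from left to right. The spaces $A(k)$ are convex and form the nonsymmetric little intervals operad. This operad acts on long knots: $F=\boldsymbol\ell(f_1,\dots,f_k)$ satisfies $F\ell_i=\bar\ell_i f_i$ on $I$ and is straight elsewhere. Fix a point $(\ell_1,\ell_2)\in A(2)$, and let $\mu$ be the resulting connected sum.

Let $\mathcal K$ be the space of long knots or, for $n=3$, Budney's space of fat long knots [Bu]. A fat long knot is a self-embedding of $\mathbb R\times D^2$ with framing number zero that is the identity outside $I\times D^2$. After identifying the open disc radially with $\mathbb R^2$, its core is a long knot, and Budney's action induces the action above on cores. Only cores enter our formulas, so we treat both cases together. The $C^\infty$ topology on $\mathcal K$ is metrizable.

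### The bundles and their Thom spectra

Let $C_k$ be the Axelrod–Singer compactification [AS] of the space of $k$ distinct ordered points in $\mathbb R^n$. For $a=(q,t)\in\mathbb N^2$, the Bott–Taubes space $E_a$ is the pullback of
$$\mathcal K\times C_q(\mathbb R)\longrightarrow C_q\longleftarrow C_{q+t}.$$
It is a bundle over $\mathcal K$ whose fibre is a compact manifold with corners [BT]. With $W_a=\mathbb R^q\times(\mathbb R^n)^t$, its interior is
$$U_a=\{(f,s,x)\in\mathcal K\times W_a:\ f(s_1),\dots,f(s_q),x_1,\dots,x_t\text{ are distinct}\}.$$
For any $(f,s,x)\in\mathcal K\times W_a$, we call this list of $q+t$ points its *configuration*.

Write $Y/\partial$ for $Y/\partial Y$, with $Y/\emptyset=Y_+$. Put $X_a=E_a/\partial$ and $C_a=C_{q+t}$. The projection to $C_{q+t}$ induces $ev:X_a\to C_a/\partial$. The product
$$\mu_C:C_a/\partial\wedge C_b/\partial\to C_{a+b}/\partial$$
applies $\bar\ell_1$ and $\bar\ell_2$ to two configurations and superposes them, listing the knot points of both factors first. If two points coincide, the result is the base point.

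Choose a fibrewise neat embedding $E_a\subset\mathcal K\times[0,\infty)^L\times\mathbb R^N$, with normal bundle $\nu$ and a fibrewise tubular neighbourhood respecting the boundary. Put $M=L+N$. The Pontrjagin–Thom collapse is a map $\tau:\mathcal K_+\wedge S^M\to E_a^\nu/\partial$. Adding ambient coordinates suspends it, so it defines
$$\tau_a:\Sigma^\infty\mathcal K_+\longrightarrow \mathbf T_a:=\Sigma^{-M}\Sigma^\infty(E_a^\nu/\partial).$$

As in [K1], ring spectra are meant in the homotopy sense. Products of spaces are compactly generated. Our sign convention is $\langle\theta\times\eta,y\times z\rangle=\langle\theta,y\rangle\langle\eta,z\rangle$.

### The theorems

**Theorem 1** (Koytcheff [K1, Theorem 1]). *There are products $m:X_a\wedge X_b\to X_{a+b}$, lifting connected sum, that make $\bigvee_a\mathbf T_a$ a ring spectrum. The map*
$$\bigvee_a\tau_a:\ \bigvee_a\Sigma^\infty\mathcal K_+\longrightarrow\bigvee_a\mathbf T_a$$
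*is a map of ring spectra, where the product on the source is given by $\mu$ and addition of indices. With arbitrary coefficients, $\tau_a$ and the Thom isomorphism give an integration map*
$$\textstyle\int:\widetilde H^p(X_a)\to H^{p-q-nt}(\mathcal K).$$
*Moreover, $ev\circ m\simeq\mu_C\circ(ev\wedge ev)$.*

**Theorem 2** (Koytcheff [K1, Theorem 2]). *Take coefficients in any commutative ring. Let $a,b\in\mathbb N^2$, $\beta\in\widetilde H^*(C_{a+b}/\partial)$ and $z_1,z_2\in H_*(\mathcal K)$. If $\mu_C^*\beta=\sum_i\theta_i\times\eta_i$, then*
$$\textstyle\big\langle\int ev^*\beta,\ \mu_*(z_1\times z_2)\big\rangle=\sum_i\big\langle\int ev^*\theta_i,z_1\big\rangle\,\big\langle\int ev^*\eta_i,z_2\big\rangle .$$

We deduce Theorem 2 from a stronger statement, which I have not found in the literature.

**Theorem 3.** *Let $a=(q,t)$ and $\beta\in\widetilde H^*(C_a/\partial)$, with any coefficients. If $q>0$, then $\int ev^*\beta=0$. If $q=0$, then $\int ev^*\beta$ is the constant class in $H^0(\mathcal K)$ with value $\langle\beta,[C_t]\rangle$, where $[C_t]$ is the fundamental class.*

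### Previous work and what is new

The only earlier proof of Theorem 1 that I know is the one in [K1]. It constructs mutually compatible neat embeddings of all the $C_k$ from their description by blow-ups. It then compares normal bundles along a partially defined product and assembles the spectra by a cofinality argument. The sequels [K2, K3] also use neat embeddings. The paper [K4] replaces them by the Serre spectral sequence, which gives maps in cohomology but not maps of spectra.

Our proof needs none of those three steps and never uses the structure of the faces. Section 3 proves multiplicativity for an explicit quotient map. Section 4 shows, for one index at a time, that this map is $\tau_a$, whichever embedding was used to define $\tau_a$. One could therefore take the quotient map as the definition and omit embeddings altogether.

Some ingredients are familiar. The framing of open configuration spaces is used in [K1, §4.4] to compute $\mu_C^*$. Superposition on one-point compactifications of configuration spaces appears in [BMW, RW], and [BMW] also uses their functoriality for non-injective maps. Section 4 is an explicit form of the classical rescaling proof of uniqueness of tubular neighbourhoods.

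References to details of [K1] are to its arXiv text of October 2008.

## 2. The quotients in coordinates

Let $B$ be $\mathcal K$ or a point. Call a metrizable space over $B$ *proper* if every sequence in it whose image in $B$ converges has a convergent subsequence. If $Z$ is open in a proper space $\bar Z$, put
$$Z^+=\bar Z/(\bar Z\setminus Z).$$

This space depends only on $Z\to B$. Indeed, its open sets missing the base point are the open sets of $Z$. Its closed sets missing the base point are the subsets of $Z$ that are closed in $\bar Z$, and these are exactly the subsets of $Z$ that are proper over $B$.

Consequently, an open embedding $Z'\to Z$ over $B$ induces a collapse map $Z^+\to Z'^+$. A level-preserving open embedding $[0,1]\times Z'\to[0,1]\times Z$ over $B$ induces a homotopy of collapse maps.

Write $S^V$ for the one-point compactification of a vector space $V$. The space $U_a$ is open both in $E_a$ and in $\mathcal K\times S^{W_a}$, and both are proper over $\mathcal K$. Hence $X_a=U_a^+$, and there is a quotient map
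$$c_a:\mathcal K_+\wedge S^{W_a}\longrightarrow X_a$$
that collapses the triples whose configuration has a repeated point. Likewise, $C_k/\partial$ is the quotient of $S^{nk}$ obtained by collapsing the lists with a repeated point to $\infty$. Denote this quotient map by $\kappa$.

One test settles continuity at infinity for all our formulas. Call a continuous family of maps $g_p:V\to V'$ of Euclidean spaces *tame* if it is the sum of a continuous family of injective linear maps and a family of maps that are bounded locally uniformly in $p$. Locally in $p$ we then have $|g_p(y)|\ge\delta|y|-C$ with $\delta>0$. So a tame family extends to a continuous family of pointed maps $S^V\to S^{V'}$.

Long knots form a tame family, because $f(u)-(u,0)$ is supported in $I$. Composites of tame families are tame.

## 3. The product

Say that a knot $F$ *contains $f$ along* the little interval $\ell$ if $F\ell=\bar\ell f$ on $I$. In that case define $P_{\ell,F}:\mathbb R^n\to\mathbb R^n$ by
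$$P_{\ell,F}(u,v)=\begin{cases}(\ell u,v),&|u|\le1,\\ F(\ell u)+(0,v),&|u|\ge1.\end{cases}$$
The two formulas agree at $u=\pm1$. The difference $P_{\ell,F}(u,v)-\bar\ell(u,v)$ is either $0$ or $F(\ell u)-(\ell u,0)$, so these maps form a tame family. They need not be injective.

**Lemma 4.** *Suppose $F$ contains $f$ along $\ell$.*

1. *$P_{\ell,F}\circ f=F\circ\ell$ on all of $\mathbb R$.*
2. *If $f$ contains $g$ along $\ell'$, then $P_{\ell,F}\circ P_{\ell',f}=P_{\ell\ell',F}$. Also $P_{\mathrm{id},F}=\mathrm{id}$.*

*Proof.* (1) If $|u|\le1$, then $f(u)\in I\times\mathbb R^{n-1}$, so $P_{\ell,F}f(u)=\bar\ell f(u)=F(\ell u)$. If $|u|\ge1$, then $f(u)=(u,0)$ and the second formula applies.

(2) For $|u|\le1$, both sides send $(u,v)$ to $(\ell\ell'u,v)$. For $|u|\ge1$, use (1) and the fact that $P_{\ell,F}$ commutes with translation by $(0,v)$:
$$P_{\ell,F}\big(f(\ell'u)+(0,v)\big)=F(\ell\ell'u)+(0,v).$$
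The last assertion holds because $F(u)=(u,0)$ for $|u|\ge1$. ∎

Given $\boldsymbol\ell\in A(k)$ and points $(f_i,s^i,x^i)\in\mathcal K\times W_{a_i}$, put $F=\boldsymbol\ell(f_1,\dots,f_k)$ and $P_i=P_{\ell_i,F}$. Define their product to be
$$\big(F;\ \ell_1s^1,\dots,\ell_ks^k;\ P_1x^1,\dots,P_kx^k\big)\ \in\ \mathcal K\times W_{a_1+\dots+a_k}, \tag{1}$$
where maps are applied to lists entry by entry. This is a tame family with parameters $\boldsymbol\ell,f_1,\dots,f_k$.

By Lemma 4(1), *the configuration of the product is obtained by applying $P_i$ to the $i$th configuration and superposing.* A repeated point in any factor therefore gives a repeated point in the product. So (1) descends to maps
$$m_{\boldsymbol\ell}:X_{a_1}\wedge\dots\wedge X_{a_k}\to X_{a_1+\dots+a_k}$$
that depend continuously on $\boldsymbol\ell$. By Lemma 4(2), they form an action of the operad $A$. Let $m=m_{(\ell_1,\ell_2)}$.

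Let $\sigma:W_a\oplus W_b\to W_{a+b}$ be the shuffle $((s,x),(s',x'))\mapsto(s,s',x,x')$. We suppress reorderings of smash factors.

**Proposition 5.** *The product $m$ is homotopy associative, and the unknot in $X_0=\mathcal K_+$ is a homotopy unit. Furthermore,*
$$m\circ(c_a\wedge c_b)\simeq c_{a+b}\circ(\mu\wedge\sigma), \tag{2}$$
$$ev\circ m\simeq\mu_C\circ(ev\wedge ev). \tag{3}$$

*Proof.* The two triple products are the maps $m_{\boldsymbol\ell}$ for two points of $A(3)$. Multiplication by the unknot on either side is $m_{\boldsymbol\ell}$ for a point of $A(1)$, and so is the identity. Both $A(3)$ and $A(1)$ are convex, which gives the first sentence.

The left side of (2) is the map (1), regarded as a map into $\mathcal K_+\wedge S^{W_{a+b}}$, followed by $c_{a+b}$. In (1), keep $F$ fixed and replace $\ell_i$ and $P_i$ by
$$(1-\lambda)\ell_i+\lambda\,\mathrm{id}\quad\text{and}\quad(1-\lambda)P_i+\lambda\,\mathrm{id},\qquad 0\le\lambda\le1.$$
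This family is tame, since its linear part is $\sigma$ composed with a positive diagonal matrix. It is therefore a homotopy from (1) to $\mu\wedge\sigma$. Repeated points have not been collapsed in its source, so nothing more needs checking.

For (3), apply $(1-\lambda)P_i+\lambda\bar\ell_i$ to the $i$th configuration and superpose. This family is tame and preserves repeated points, so it descends to the required homotopy. ∎

Now let $R_a=\operatorname{Map}(S^{W_a},\Sigma^\infty X_a)$ be the function spectrum, that is, the desuspension of $X_a$ by $W_a$. Let
$$\hat c_a:\Sigma^\infty\mathcal K_+\to R_a$$
be the adjoint of $c_a$. Define $R_a\wedge R_b\to R_{a+b}$ by smashing functions:
$$\varphi\wedge\psi\longmapsto m\circ(\varphi\wedge\psi)\circ\sigma^{-1}.$$

**Corollary 6.** *The wedge $\bigvee_aR_a$ is a ring spectrum, and $\bigvee_a\hat c_a$ is a map of ring spectra.*

*Proof.* Smashing functions is associative and unital, the shuffles $\sigma$ are strictly so, and $m$ is so up to homotopy. The equation $\hat c_a\cdot\hat c_b\simeq\hat c_{a+b}\circ\mu$ is the adjoint of (2). Units are preserved because $c_0$ is the identity. ∎

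## 4. The quotient map is the Pontrjagin–Thom map

Fix $a$ and drop it from the notation. Identify $(0,\infty)^L\times\mathbb R^N$ with $\mathbb R^M$ by taking logarithms, and let $Z$ be the total space of $\nu|_U$. By Section 2, $E^\nu/\partial=Z^+$, and $\tau$ is the collapse map of the tubular neighbourhood $Z\to\mathcal K\times\mathbb R^M$.

All the embeddings in this section are over $\mathcal K$, so we omit the knot from formulas. Write the tubular neighbourhood as $(y,w)\mapsto T(y,w)\in\mathbb R^M$, where $y\in W$ lies in a fibre of $U$ and $w\in\nu_y$. Put $e(y)=T(y,0)$. The fibrewise derivative of $T$ is continuous and invertible. Hence
$$\alpha:Z\times W\to U\times\mathbb R^M,\qquad \alpha(y,w,h)=\big(y,\ \partial_wT(y,0)w-de_y(h)\big),$$
is an isomorphism of vector bundles over $U$. It induces a homeomorphism
$$\alpha^+:(E^\nu/\partial)\wedge S^W\to X\wedge S^M.$$

**Lemma 7.** $\alpha^+\circ(\tau\wedge S^W)\simeq c\wedge S^M$.

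*Proof.* The maps $\tau\wedge S^W$ and $(\alpha^+)^{-1}\circ(c\wedge S^M)$ are the collapse maps of two open embeddings $Z\times W\to\mathcal K\times W\times\mathbb R^M$. The first is $(y,w,h)\mapsto(h,T(y,w))$, and the second is $\alpha$. We join them by an isotopy.

Let $\varepsilon:U\to(0,1]$ be the minimum of $1$ and the distance to the complement of $U$, in a product metric on $\mathcal K\times W$. For $0\le\lambda\le1$, put
$$h_\lambda=\frac{h}{1+\lambda|h|/\varepsilon(y)}.$$
The map $h\mapsto h_\lambda$ is injective. Since $|\lambda h_\lambda|<\varepsilon(y)$, the segment from $y$ to $y+\lambda h_\lambda$ lies in $U$. Define
$$G_\lambda(y,w,h)=\big(\lambda y+h_\lambda,\ T(y,w)\big),$$
$$H_\lambda(y,w,h)=\Big(y+\lambda h_\lambda,\ \frac{T(y,\lambda w)-(1-\lambda^2)\,e(y+\lambda h_\lambda)}{\lambda}\Big)\qquad(\lambda>0).$$
Then $G_0$ is the first embedding, and $G_1=H_1$. The second coordinate of $H_\lambda$ equals
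$$\int_0^1\big(\partial_wT(y,\rho\lambda w)w-de_{y+\rho\lambda h_\lambda}(h_\lambda)\big)\,d\rho\ +\ \lambda\,e(y+\lambda h_\lambda).$$
So $H$ extends continuously to $\lambda=0$, with $H_0=\alpha$.

Each of these maps is injective. The value of $G_\lambda$ determines $T(y,w)$, and for $\lambda>0$ the value of $H_\lambda$ determines $T(y,\lambda w)$. In either case we recover $(y,w)$, and the first coordinate then gives $h$.

The level-preserving maps defined by $G$ and $H$ are also open, by invariance of domain with parameters. To recall the argument, let $g_p:D\to\mathbb R^k$ be a continuous family of injections of a closed $k$-ball with centre $o$. Then $g_p|_{\partial D}$ has winding number $\pm1$ about $g_p(o)$. The same holds for $g_{p'}|_{\partial D}$ about $z$ whenever $(p',z)$ is near $(p,g_p(o))$, so $z\in g_{p'}(D)$. Apply this in local trivializations of $\nu$, with $p=(\lambda,f)$ and $k=\dim W+M$.

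By Section 2, the two collapse maps are homotopic. ∎

**Proof of Theorem 1.** By Lemma 7, desuspending $\alpha^+$ gives an equivalence $\mathbf T_a\simeq R_a$ that carries $\tau_a$ to $\hat c_a$. The assertions about ring spectra are now Corollary 6, and the assertion about $ev$ is (3).

It remains to identify the map in cohomology. The boundary $\partial E$ is locally collared in $E$, and a locally collared subset of a metric space is collared [Br]. So $U\subset E$ is a homotopy equivalence, and the stable trivialization $\alpha$ orients $\nu$. The Thom isomorphism therefore exists with arbitrary coefficients.

By excising a collar, we may compute the relative Thom isomorphism over $U$. There $\alpha$ identifies the Thom class of $\nu\oplus W$ with the suspension class of the trivial bundle. By Lemma 7, the Thom isomorphism followed by $\tau^*$ is thus
$$\textstyle\int:\ \widetilde H^p(X_a)\xrightarrow{\ c_a^*\ }\widetilde H^p(\mathcal K_+\wedge S^{W_a})\cong H^{p-q-nt}(\mathcal K). \tag{4}$$
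We fix the overall sign of the orientation so that the last isomorphism is slant product with the standard class $[S^{W_a}]$. ∎

## 5. The classes and the product formula

**Proof of Theorem 3.** We have $ev\circ c_a=\kappa\circ g$, where
$$g:\mathcal K_+\wedge S^{W_a}\to S^{n(q+t)},\qquad g(f,s,x)=(f(s_1),\dots,f(s_q),x).$$

If $q=0$, then $g$ is the projection to $S^{nt}$. Since $\kappa_*[S^{nt}]=[C_t]$, the claim follows from (4).

If $q>0$, push the knot to infinity and leave the free points fixed. Let $\mathbf e$ be the last basis vector of $\mathbb R^n$, and consider
$$(\lambda,s,x)\longmapsto\big(f(s_1)+\lambda\mathbf e,\ \dots,\ f(s_q)+\lambda\mathbf e,\ x\big).$$
This is a tame family of maps $\mathbb R\times W_a\to\mathbb R^{n(q+t)}$ with parameter $f$. Indeed, its linear part is obtained by replacing $f(s_i)$ with $(s_i,0)$, and is injective because $q>0$. Letting $\lambda$ run over $[0,\infty]$ gives a pointed null-homotopy of $g$. By (4), $\int ev^*\beta=0$. ∎

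**Proof of Theorem 2.** Write $a=(q,t)$ and $b=(q',t')$. If $q+q'>0$, then by Theorem 3 the left side vanishes, and so does one factor of each term on the right.

Suppose $q=q'=0$. Then $\mu_C$ is induced by an orientation-preserving affine automorphism of $\mathbb R^{nt}\times\mathbb R^{nt'}$. It therefore sends $[C_t]\times[C_{t'}]$ to $[C_{t+t'}]$, and
$$\langle\beta,[C_{t+t'}]\rangle=\sum_i\langle\theta_i,[C_t]\rangle\,\langle\eta_i,[C_{t'}]\rangle .$$
Multiply by $\langle1,\mu_*(z_1\times z_2)\rangle=\langle1,z_1\rangle\langle1,z_2\rangle$ and apply Theorem 3. ∎

The same proof works over a noncommutative ring if $z_1$ and $z_2$ have central coefficients.

## 6. Remarks

**Comparison with the original product.** In [K1, §4.2], the product on the $X_a$ applies $\bar\ell_i$ to every point of the $i$th configuration. Taken literally, this can move a point on the straight tail of $f_1$ to a point of the axis inside the slab occupied by $f_2$. Such a point need not lie on the connected sum. Our maps $P_i$ correct this, and $P_i$ agrees with $\bar\ell_i$ at all points that $\bar\ell_i$ does not send into the other knot's slab. The products $\mu$ and $\mu_C$ are unchanged.

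**Splittings.** Theorem 2 holds for each splitting $a+b$ separately, which is the form addressed by the proof in [K1]. The example following that proof adds the right-hand sides over all splittings. By Theorem 3, this summed version is also true whenever $q+q'>0$ or $\beta$ vanishes on the fundamental class. It is false in general. For $a+b=(0,1)$, a generator $\beta\in\widetilde H^n(C_1/\partial;\mathbb Z)$ and two point classes, it would read $\pm1=\pm2$.

**Orientations.** The null-homotopy in Theorem 3 keeps the locus $s_i=s_j$ at the base point of $C_a/\partial$. It therefore applies to each ordering of $s_1,\dots,s_q$ separately. So the vanishing does not depend on how the components of the fibre are oriented.

**What Theorem 3 does not say.** It concerns only classes pulled back from $C_a/\partial$. It does not apply to the classical Bott–Taubes integrands, which do not vanish on the boundary, or to the glued constructions of [K2, K4].

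The map $\int$ itself is surjective. To see this, choose a small open ball $O\subset W_a$ in which the $s_i$ and the first coordinates of the $x_j$ are all distinct and greater than $1$. Then $\mathcal K\times O\subset U_a$. The composite of $c_a$ with the collapse $X_a\to\mathcal K_+\wedge O^+$ is a homotopy equivalence, so $c_a^*$ is onto.
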